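# Undecidability of strong irreducibility and of the block gluing hierarchy for homshifts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chandgotia, Gangloff, Hellouin de Menibus and Oprocha proved that one cannot decide whether the block gluing gap of a two-dimensional homshift is $O(\log n)$ or $\Theta(n)$. They asked whether strong irreducibility is decidable. We prove that strong irreducibility and block gluing with a constant gap are undecidable in every dimension $d\ge2$, and we determine the exact complexity of the latter. We extend their theorem to all dimensions. We also construct infinitely many gap rates between $1$ and $\log n$, which disproves a conjecture of Gangloff, Hellouin de Menibus and Oprocha.

## 1. Introduction

Graphs $G$ are finite, undirected and connected, have at least one edge, and may have loops. For $D\subseteq\mathbb Z^d$, let $\mathrm{Hom}(D,G)$ be the set of maps $D\to G$ sending neighbouring sites to adjacent vertices. The *homshift* of $G$ is $X_G=\mathrm{Hom}(\mathbb Z^d,G)$. A pattern is *admissible* if it extends to an element of $X_G$.

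The *gap* $\gamma_G(n)$ is the least $g\geq1$ such that any two admissible patterns on cubes of side $n$ at $\ell^\infty$-distance at least $g$ have a common extension in $X_G$. The homshift is *block gluing* if $\gamma_G$ is bounded. It is *strongly irreducible* if one $g$ works for all pairs of finite sets.

Two classes of graphs are *computably inseparable* if no decidable class contains the first and is disjoint from the second.

### Known results

- If $G$ is bipartite then $\gamma_G=\infty$. Otherwise $\gamma_G=O(n)$ (Chandgotia and Marcus [CM, §3]; see [CGHO, §2.2]).
- For $d=2$ and non-bipartite $G$, the gap is $O(\log n)$ or $\Theta(n)$, and $\Theta(\log n)$ occurs [GHO]. Conjecture 1.1 of [GHO] states that $O(1)$, $\Theta(\log n)$ and $\Theta(n)$ are the only possibilities.
- The main theorem of [CGHO] states that, for $d=2$, the classes $\gamma_G=O(\log n)$ and $\gamma_G=\Theta(n)$ are computably inseparable.

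The main open question of [CGHO], Question 1.1, is whether strong irreducibility is decidable. Section 6.1 there also asks about the finite extension property, and whether an unbounded gap can be $o(\log n)$. Other undecidability results for homshifts concern cohomological triviality [CGHO2] and continuous homomorphisms from the free part of the full shift [GJKS]. Salo and Törmä [ST] realise many gap functions between logarithmic and exponential, for general shifts of finite type.

### New results

Fix any $d\ge2$.

**Theorem A.** It is undecidable whether $X_G$ is strongly irreducible. More precisely, the graphs for which $X_G$ has the finite extension property of [BMP] and is strongly irreducible are computably inseparable from those for which $X_G$ is block gluing but not strongly irreducible.

**Theorem B.** Let $\rho(n)$ be $(\log n)^\alpha$ with $0<\alpha\le1$ rational, or $(\log\log n)^\beta$ with $\beta\ge1$ rational. From a Turing machine $M$ one can compute a graph $G$ such that $\gamma_G=O(1)$ if $M$ halts on the empty input, and $\gamma_G=\Theta(\rho)$ otherwise.

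In particular all these rates occur, so the conjecture of [GHO] is false. (Their phased gap coincides with $\gamma_G$ for non-bipartite graphs.)

**Theorem C.** Block gluing is $\Sigma^0_1$-complete for $d=2$ and $\Sigma^0_2$-complete for $d\ge3$. For $d=2$, every unbounded gap is $\Omega(\log\log n)$, so the slowest rate in Theorem B is the slowest possible.

**Theorem D.** The classes $\gamma_G=O((\log n)^{d-1})$ and $\gamma_G=\Theta(n)$ are computably inseparable.

The case $d=2$ of Theorem D is the theorem of [CGHO]. In that dimension we obtain a complete answer.

**Corollary E.** Let $d=2$ and let $g:\mathbb N\to[1,\infty)$ be any function. The property $\gamma_G=O(g)$ is decidable if and only if $n=O(g)$.

*Proof.* If $n=O(g)$, the property says that $G$ is not bipartite. Otherwise apply Theorem D if $\log n=O(g)$, and Theorem B with $\rho=\log n$ if not. ∎

Our graphs have loops, but this is inessential. The categorical product $G\times K_{2d+1}$ is connected and loopless, and its homshift is $X_G\times X_{K_{2d+1}}$. Every partial proper $(2d+1)$-colouring of $\mathbb Z^d$ extends greedily. So taking this product changes none of the properties above.

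## 2. Preliminaries

### Slices

A *deformation of length $r$* is a sequence $y_0,\dots,y_r\in\mathrm{Hom}(D,G)$ with $y_t(u)\sim y_{t+1}(u)$ for all $t<r$ and $u\in D$. A *slice of size $n$* is an element of $\mathrm{Hom}([n]^{d-1},G)$. We always take $n\geq 2$.

By repeated reflection, a homomorphism on a box with all sides at least $2$ extends to the whole grid. A slice $y$, so extended, is a layer of the element $(u,s)\mapsto y(u+se_1)$ of $X_G$. Thus every slice is a face of an admissible cube. Gluing two such cubes gives:

**(2.1)** If $\gamma_G(n)\le g$, any two slices of size $n$ are joined by a deformation of length exactly $g$.

Suppose $G$ has a distinguished looped vertex $*$. Let $r_G(n)$ be the least $r$ such that every slice of size $n$ has a deformation of length $r$ to the constant slice $*$. Since slices extend, $r_G$ is nondecreasing. The following comparison is standard; compare [CM, GHO].

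**Lemma 1.** $r_G(n)\le\gamma_G(n)\le2r_G(n)+1$.

*Proof.* The first inequality follows from (2.1). For the second, suppose two admissible cubes are at distance at least $2r_G(n)+1$ in, say, the last coordinate. On top of the lower cube, stack a deformation of its top face to $*$. Extend by reflection to a lower half-space whose top layer is constantly $*$. Treat the upper cube symmetrically, and fill the remaining layers with $*$. ∎

### Positions

Put $E_k=\{\pm e_1,\dots,\pm e_k\}$, $E_k^0=E_k\cup\{0\}$ and $\mathbb T_k=(\mathbb Z/5)^k$. A sum of at most four elements of $E_k^0$ that vanishes modulo $5$ vanishes in $\mathbb Z^k$.

Let $D\subseteq\mathbb Z^k$, and let $p:D\to\mathbb T_k$ satisfy $p(v)-p(u)\in E_k^0$ for all neighbours $u,v$. Call $u\in D$ *flat* if, for every $e\in E_k$, some neighbour $v\in D$ of $u$ has $p(v)=p(u)+e$.

**Lemma 2.** For every connected set $U$ of flat sites, there is an automorphism $\lambda$ of the grid graph $\mathbb Z^k$ with $p(u)=\lambda(u)\bmod5$ on $U$.

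*Proof.* For flat $u$, the map $f_u(a)=p(u+a)-p(u)$ is a permutation of $E_k$. Let $u$ and $v=u+a$ be flat, and let $b\in E_k$ be orthogonal to $a$. Then
$$f_u(a)+f_v(b)-f_u(b)=p(v+b)-p(u+b)\in E_k^0,$$
so two of the three terms on the left cancel. We have $f_u(a)\ne f_u(b)$ and $f_v(b)\ne f_v(-a)=-f_u(a)$. Hence $f_v(b)=f_u(b)$.

It follows that $f_u$ and $f_v$ map $\{\pm a\}$ onto the same pair. This pair contains $f_u(a)$ and $-f_u(a)$. Therefore $f_u=f_v$ and $f_u(-a)=-f_u(a)$.

So $f_u$ is independent of $u\in U$, and it is odd on each axis along which $U$ has an edge. Extend its restriction to these axes to a signed permutation matrix, and add a suitable translation. ∎

**Lemma 3.** Let $e\in E_k$ and $\delta_0,\dots,\delta_s\in E_k^0$. Suppose that $e+\delta_{j+1}-\delta_j\in E_k^0$ modulo $5$ for all $j<s$. If $\delta_0=\delta_s$, then all $\delta_j$ are equal.

*Proof.* The $s$ vectors $e+\delta_{j+1}-\delta_j$ lie in $E_k^0$ as integer vectors. They sum to $se$, so each equals $e$. ∎

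## 3. Strong irreducibility: proof of Theorem A

Let $A$ be a finite set of tiles and $H_1,\dots,H_d\subseteq A^2$. A *tiling* of $D\subseteq\mathbb Z^d$ is a map $w:D\to A$ with $(w(u),w(u+e_i))\in H_i$ whenever both sites lie in $D$. By Berger's theorem [B], it is undecidable whether $\mathbb Z^d$ has a tiling. After repeatedly deleting tiles, we may assume that every tile has a successor and a predecessor in each $H_i$.

**The graph.** The vertices of $G$ are $*$ and the triples $(p,a,s)$. Here $p\in\mathbb T_d$ is the *position*, $a\in A$ is the tile, and the *state* $s$ is *hard*, *soft*, or an *arrow* in $E_d$. The arrows $-e_i$ are called *negative*.

The vertex $*$ is adjacent to itself and to all soft vertices. Triples $(p,a,s)$ and $(p',a',s')$ are adjacent when all of the following hold.

1. For some $i$, either $p'=p+e_i$ and $(a,a')\in H_i$, or $p=p'+e_i$ and $(a',a)\in H_i$.
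2. $\{s,s'\}\ne\{\text{hard},\text{soft}\}$.
3. If $s$ is the arrow $p'-p$, then $s$ is negative and $s'$ is not hard. The same holds with the two triples exchanged.

Every hard vertex is adjacent to an arrow vertex, and every arrow vertex is adjacent to a soft one. So $G$ is connected.

**Lemma 4.** If $\mathbb Z^d$ has a tiling $w$, then $X_G$ is not strongly irreducible.

*Proof.* Let $x(u)=(u\bmod5,\,w(u),\,\text{hard})$. Strong irreducibility and compactness would give $y\in X_G$ with $y(0)=*$ and $y=x$ outside a finite set. We show that no such $y$ exists.

Let $L_j=\{u:u_d=j\}$. Call a layer *aligned* if $y(u)$ has position $u\bmod5$ at each of its sites.

We claim that if $L_{j-1}$ is aligned and $L_j$ contains no $*$, then $L_j$ is aligned. Write the position at $u\in L_j$ as $u-e_d+\delta(u)$, with $\delta(u)\in E_d$. On each line in direction $e_1$ we have $\delta=e_d$ outside a finite segment. Lemma 3 gives $\delta=e_d$ on the whole line, proving the claim.

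Let $L_j$ be the lowest layer that is not both aligned and entirely hard. Since $L_{j-1}$ is hard, $L_j$ contains neither $*$ nor a soft vertex. Hence $L_{j+1}$ contains no $*$. By the claim, $L_j$ and $L_{j+1}$ are aligned.

Choose a non-hard site $u\in L_j$ with least coordinate sum. Its state is an arrow $e$, and its neighbour $u+e$ has position $u+e$. By rule 3, $e$ is negative and $u+e$ is not hard. This contradicts the choice of $j$ or of $u$. ∎

**Softening.** Let $D\subseteq\mathbb Z^d$ and $x_0\in\mathrm{Hom}(D,G)$. We obtain $x_{t+1}$ from $x_t$ by treating all hard sites simultaneously. A hard site of position $p$ changes its state to an arrow $e$ if there is an $e\in E_d$ such that

- no neighbour in $D$ has position $p+e$, or
- $e$ is negative and no hard neighbour in $D$ has position $p+e$.

If several arrows qualify, choose any one. Positions and tiles never change.

A new arrow satisfies rule 3 against both the old and the new values of its neighbours. Replacing a hard state by an arrow cannot violate any other requirement. Hence
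$$x_s(u)\sim x_t(v)\quad\text{for neighbours }u,v\in D\text{ and }|s-t|\le1.\tag{3.1}$$

Suppose $x_{m+1}$ has no hard site. We then let $x_{m+2}$ be obtained by making every arrow soft, and put $x_{m+3}\equiv*$. Property (3.1) still holds.

Flatness will refer to the position map on the sites of $D$ that do not carry $*$. By construction:

**(3.2)** A site of position $p$ that is hard in $x_{t+1}$ is flat. For each $i$, it has a neighbour of position $p-e_i$ that is hard in $x_t$.

**Lemma 5.** If $\mathbb Z^d$ has no tiling, there is an $m$, independent of $D$ and $x_0$, such that $x_{m+1}$ has no hard site.

*Proof.* By compactness, choose $m$ so that $\Delta=\{-z:z\in\mathbb N^d,\ |z|_1\le m\}$ has no tiling. Suppose $u$ is hard in $x_{m+1}$. Let $U$ be its component in the set of flat sites, and take $\lambda$ from Lemma 2. By rule 1, the tiles on $U$, transported by $\lambda$, form a tiling of $\lambda(U)$.

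Let $v\in U$ be hard at time $t+1\ge2$. The neighbour $v'$ given by (3.2) is hard at time $t\geq1$, so it is flat. Thus $v'\in U$ and $\lambda(v')=\lambda(v)-e_i$. By induction, $\lambda(U)\supseteq\lambda(u)+\Delta$, a contradiction. ∎

Suppose now that there is no tiling. We interpolate according to distance, as is done for dismantlable graphs in [BW]. Let $B$ be finite, let $D$ be its $\ell^1$-neighbourhood of radius $m+3$, and let $x_0\in\mathrm{Hom}(D,G)$. Put
$$y(u)=x_{\mathrm{dist}(u,B)}(u)\ \text{ on }D,\qquad y(u)=*\ \text{ elsewhere}.$$
By (3.1), $y\in X_G$, and $y=x_0$ on $B$.

Thus every pattern that extends to its $(m+3)$-neighbourhood is admissible. This is the finite extension property. It implies strong irreducibility, since two sufficiently distant admissible patterns extend independently to their neighbourhoods.

Finally, $X_G$ is block gluing whether or not a tiling exists. Extend a slice to $D=\mathbb Z^{d-1}\times\{0\}$. No site of $D$ is flat, so $x_1$ has no hard site and $x_3\equiv*$. By (3.1), the maps $u\mapsto x_t(u+te_1)$ form a deformation. Hence $r_G\le3$.

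Theorem A now follows from Lemma 4 and Berger's theorem. ∎

## 4. Simulating a system of moves

Put $k=d-1$. A *move system* consists of a finite set $\Lambda$, relations $H_1,\dots,H_k\subseteq\Lambda^2$, a reflexive symmetric relation $V\subseteq\Lambda^2$, and a set $F\subseteq\Lambda$.

A *labelling* of $D\subseteq\mathbb Z^k$ is a map $w:D\to\Lambda$ with $(w(u),w(u+e_i))\in H_i$ whenever both sites lie in $D$. A *move* replaces $w$ by a labelling $w'$ of $D$ with $(w(u),w'(u))\in V$ for all $u$.

Let $\tau(w)$ be the least number of moves that take $w$ to an $F$-valued labelling. Restriction does not increase $\tau$. Let $T(n)$ be the maximum of $\tau$ over labellings of subsets of $[n]^k$.

**Proposition 6.** There is a constant $C=C(k)$ such that, from a move system, one can compute a graph $G$ with a looped vertex $*$ and the following properties.

(a) $r_G(n)\le T(n)+3$.

(b) Suppose a labelling $w$ of $\mathbb Z^k$ has $\tau(w|_Q)\ge j\geq1$ for every cube $Q$ of side $m$. Then $r_G(C^jm)>j$.

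Part (b) builds on the idea behind the logarithmic example of [GHO]: a constant fraction of a rigid walk survives each step of a deformation.

*Proof.* Add a new symbol $\dagger$. Add $(\dagger,\dagger)$ to $V$ and to each $H_i$. Add $(f,\dagger)$ and $(\dagger,f)$ to $V$ for each $f\in F$. The vertices of $G$ are:

- the vertex $*$;
- *arrow vertices* $(p,e)\in\mathbb T_k\times E_k$;
- *records* $(p,\omega)$, where $p\in\mathbb T_k$ and $\omega:E_k^0\to\Lambda\cup\{\dagger\}$.

We call $p$ the position and $\omega(0)$ the *symbol*. The other entries of $\omega$ will hold the symbols of the neighbours. The edges are as follows.

- The vertex $*$ is adjacent to itself, to all arrow vertices, and to all records with symbol $\dagger$.
- $(p,\omega)\sim(p,\omega')$ if $(\omega(0),\omega'(0))\in V$.
- $(p,\omega)\sim(p+e_i,\omega')$ if $(\omega(0),\omega'(0))\in H_i$, $\omega(e_i)=\omega'(0)$ and $\omega'(-e_i)=\omega(0)$.
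- Consider vertices of positions $p$ and $p+e$, where $e\in E_k^0$, at least one of which is an arrow vertex. They are adjacent unless the first has arrow $e$ or the second has arrow $-e$.

The graph is connected, and every vertex has a loop.

*Proof of (a).* Take a slice of size $n$, and consider the position map on the sites not carrying $*$. Flat sites carry records and have no neighbour carrying $*$.

In the first step, give each non-flat site of position $p$ an arrow $e$ such that no neighbour has position $p+e$. This is a valid deformation step.

On a component $U$ of the flat sites, the symbols are either all $\dagger$ or all in $\Lambda$. In the second case, Lemma 2 identifies them with a labelling of a subset of a cube of side $n$. Perform $T(n)$ moves that make this labelling $F$-valued. Keep the positions fixed, and at each move update the other entries of the records to match the neighbours in $U$.

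All components can be treated simultaneously. Indeed, their outside neighbours are arrow vertices, and adjacency to an arrow vertex does not depend on $\omega$.

One more step changes every entry of every record to $\dagger$. A last step changes the whole slice to $*$.

*Proof of (b).* By iterated pigeonholing (the product Ramsey theorem), there is a $C_0$ such that every colouring of $[C_0]^k$ with $2k+1$ colours is constant on some product of $k$ two-element sets. Put $C=2C_0$.

On a cube of side $C^jm$, let $y_0(u)$ be the record with position $u\bmod5$ and entries $\omega(e)=w(u+e)$. Let $y_0,\dots,y_j$ be any deformation. We prove the following by induction on $t\le j$. It implies $y_j\not\equiv*$.

> There is a cube $Q_t$ of side $C^{j-t}m$ on which $y_t(u)$ is a record of position $u+c_t$, for a constant $c_t$. The symbols form a $\Lambda$-valued labelling $w_t$, and $\tau(w_t|_Q)\ge j-t$ for every cube $Q\subseteq Q_t$ of side $m$.

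Assume this for some $t<j$, and put $s=C^{j-t-1}m$. The slice $y_{t+1}$ has no $*$ on $Q_t$. Its positions there are $u+c_t+\delta(u)$, with $\delta(u)\in E_k^0$.

Apply the choice of $C_0$ to a subgrid of $Q_t$ of spacing $s+1$. We obtain a box, with at least $s+2$ sites along each side, at whose corners $\delta$ takes a single value $e$. By Lemma 3, applied one direction at a time, $\delta=e$ on the whole box.

Let $Q_{t+1}$ be a cube of side $s$ in the interior of this box. Its sites are flat in $y_{t+1}$, so they carry records. There are two cases.

- If $e\ne0$, the symbol of $y_{t+1}(u)$ equals entry $e$ of $y_t(u)$, which is $w_t(u+e)$. So $w_{t+1}$ is a translate of a restriction of $w_t$.
- If $e=0$, the new symbols are $V$-related to the old ones. They are all $\dagger$ or all in $\Lambda$. The first alternative would make $w_t$ $F$-valued on $Q_{t+1}$, contrary to $t<j$. So $w_{t+1}$ is obtained from $w_t|_{Q_{t+1}}$ by one move.

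In both cases the assertion holds for $t+1$. ∎

## 5. Slow rates: proof of Theorem B

For $\rho=(\log n)^\alpha$, put $b(t)=\lfloor t^{1/\alpha}\rfloor$. For $\rho=(\log\log n)^\beta$, put $b(t)=t\,2^{\lfloor t^{1/\beta}\rfloor}$. We use only these properties:

- $b$ is nondecreasing, $b(t)\geq t$, and $b(2t)\ge2b(t)$;
- a multitape Turing machine computes $b(t)$ in binary from $1^t$ in time $O(t)$;
- $\min\{t:b(t)\ge\log n\}=\Theta(\rho(n))$.

By the doubling inequality, the last property remains true when $\log n$ is multiplied by a positive constant. We also use Chebyshev's estimate $\log\operatorname{lcm}(1,\dots,N)=\Theta(N)$.

A relation on words of equal length is *regular* if it is accepted by a finite automaton reading both words in parallel. Let $R$ be a reflexive symmetric regular relation over an alphabet $\Sigma$ containing a letter $0$. Write $\tau_R(v)$ for the distance from $v$ to $0^{|v|}$ in the graph $R$, and put $T_R(n)=\max_{|v|\le n}\tau_R(v)$.

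**Proposition 7.** From $M$ one can compute such a relation $R$ with the following properties.

1. $T_R(n)=O(\rho(n))$.
2. If $M$ halts, then $T_R$ is bounded.
3. If $M$ does not halt, then for each $j\geq1$ some word $v$ of length $2^{O(b(j))}$ has $\tau_R(v)\ge j$.

There are two difficulties. Edges can be traversed backwards, and the upper bound must hold from every word, including words that encode a corrupted computation. For the first we guess before computing deterministically, as in symmetric computation [LP]. For the second we use many verifiers, each with its own workspace and clock.

*Proof.* **Inputs and zones.** A *block* of *rank* $t$ and length $\ell\ge t\ge1$ is the word $\mathtt s\,\mathtt m^{t-1}\mathtt o^{\ell-t}$. An *input* is a concatenation $B_1\cdots B_h$ of blocks in which $B_1$ has rank $1$. Its *zones* are $Z_i=B_iB_{i+1}$ for $i<h$, and $Z_h=B_h$.

Consider a zone whose first block has rank $t$ and length $\ell$. It is *faulty* if at least one of the following holds.

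- (F1) It has only one block.
- (F2) It has a second block, whose rank is not $t+1$.
- (F3) Some positive integer $q\le b(t)$ with $q<\ell$ does not divide $\ell$.
- (F4) $M$ halts within $t$ steps.

**A verifier.** A *configuration* is a zone together with a word of the same length over a finite work alphabet. We construct a constant $\kappa\geq1$, regular sets of *initial* and *accepting* configurations, and a regular function $\mathrm{Step}$ that changes only the work word. They will satisfy:

**(5.1)** A zone is faulty if and only if $\mathrm{Step}^{\kappa t}(c)$ is accepting for some initial configuration $c$ on that zone.

The work word has several tracks and holds a control state in its first cell. An initial configuration names the condition to be tested. For (F3), it also marks a partition of the first block into at least two nonempty intervals. Everything after this guess is deterministic.

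A Turing machine using $O(t)$ cells can be stored in tracks under the first $t$ letters, and one of its steps is a regular function. Condition (F4) is tested by simulation, and (F1) in one step. Condition (F2) is tested by crossing off one letter other than $\mathtt o$ in each block per step, until the first block has none left.

For (F3), we must check that all intervals but the last have a common length $q\le b(t)$, and that the last is shorter. First compute $b(t)$ in binary and put a token on each cell of the block. Then perform the following step once for each binary digit of $b(t)$, least significant first:

> Read the parity of the number of tokens in each interval, and delete the first, third, fifth, … token of each interval.

Successive steps read successive binary digits of the interval lengths. In the same step, a finite automaton checks that all intervals but the last have the same digit. It also updates, in the control state, the comparison of $q$ with $b(t)$ and with the last length. At the end we check that no token remains, so that all digits have been read.

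Each test takes $O(t)$ steps, after which its verdict stays in the control state. On configurations to which these instructions do not apply, which form a regular set, let $\mathrm{Step}$ be the identity. This gives (5.1).

**Fuel.** Add a track of digits in $\{0,\dots,\kappa\}$. The *fuel* $f(c)$ is the sum of the digits under the first $t$ letters, so $f(c)\le\kappa t$ for every configuration. Initial configurations have fuel $\kappa t$. If $f(c)>0$, then $\mathrm{Step}$ also decreases the leftmost nonzero digit by one.

Let $W$ be the resulting work alphabet, with a blank letter added. The all-blank configuration $\square$ has fuel $0$ and is not accepting. An *exit* is an accepting configuration of fuel $0$.

The *local graph* of a zone is the undirected graph on its configurations that joins

- $c$ to $\mathrm{Step}(c)$, if $f(c)>0$;
- $\square$ to every non-accepting configuration of fuel $0$;
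- $\square$ to every initial configuration.

It has two properties.

**(5.2)** In a faulty zone, every configuration is within distance $2\kappa t+2$ of an exit.

Indeed, run until the fuel is exhausted. If the result is not an exit, pass through $\square$ to an initial configuration given by (5.1), and run again.

**(5.3)** If there is a path from $\square$ to an exit, then the zone is faulty and the path has length at least $t$.

To see this, call $c$ *winning* if $\mathrm{Step}^{f(c)}(c)$ is an exit. The configuration $\square$ is not winning. Every edge between a non-winning and a winning configuration joins $\square$ to a winning initial configuration. By (5.1), such an edge exists only in a faulty zone. After its last such edge, the path uses only $\mathrm{Step}$ edges and takes the fuel from $\kappa t$ to $0$. This proves (5.3).

**The relation.** Let $\Sigma=\{0\}\sqcup(\{\mathtt s,\mathtt m,\mathtt o\}\times W\times W)$. A word is *well formed* if it contains no $0$ and its first track is an input. The work word of $Z_i$ is read from one of the two $W$-tracks, according to the parity of $i$. Different zones therefore have disjoint workspaces.

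Let $R$ be the reflexive symmetric closure of the following pairs:

- two well-formed words that differ only by one edge of the local graph of one zone;
- $(v,0^{|v|})$, if $v$ is not well formed or one of its zones is at an exit.

This relation is regular, since an automaton can guess the zone concerned and keep track of the parity of its index.

**Upper bounds.** Let $v$ be well formed, of length at most $n$, and let $Z_i$ be its first faulty zone. It exists by (F1). By (F2), the blocks $B_1,\dots,B_i$ have ranks $1,\dots,i$. So (5.2) gives $\tau_R(v)\le2\kappa i+3$. If $M$ halts, then (F4) bounds $i$, which proves property 2.

Suppose $i\ge4$, and let $\ell\ge3$ be the length of $B_{i-1}$. The zone $Z_{i-1}$ is not faulty and $\ell-1$ does not divide $\ell$, so $b(i-1)<\ell-1$. Every $q\le b(i-1)$ therefore divides $\ell\le n$. Chebyshev's estimate gives $b(i-1)=O(\log n)$, hence $i=O(\rho(n))$. This proves property 1.

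**Lower bound.** Suppose $M$ does not halt. Take the input $B_1\cdots B_j$ in which $B_i$ has rank $i$ and length $i\cdot\operatorname{lcm}(1,\dots,b(i))$, with blank work tracks. Its length is $2^{O(b(j))}$, and only $Z_j$ is faulty. A path to the zero word must first bring some zone to an exit. By (5.3), that zone is $Z_j$, and at least $j$ steps are needed. ∎

### From the relation to a move system

Take a finite automaton for $R$, with transitions labelled by $\Sigma^2$. It accepts the pair of empty words. Add two states, each with a loop for every label in $\Sigma^2$. One is final but not initial, and the other is initial but not final. Then add a transition labelled $(\#,\#)$ from every final state to every initial state.

Consider paths in this automaton with arbitrary first and last states. A pair of words of equal length over $\Sigma\cup\{\#\}$ labels such a path exactly when

- the symbols $\#$ occur in the same places, and
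- corresponding factors between consecutive symbols $\#$ are $R$-related.

The two added states leave the pieces at the two ends unconstrained.

Define a move system as follows.

- $\Lambda$ consists of the transitions and of the *plain* labels $(a,\epsilon)$, where $a\in\Sigma\cup\{\#\}$ and $\epsilon\in\{0,1\}$.
- $H_1$ allows two consecutive transitions, or two plain labels with the same bit. For $i\ge2$, $H_i=\Lambda^2$.
- $V$ is the least reflexive symmetric relation that relates $(a,0)$ to $(a,1)$, and relates a transition labelled $(a_0,a_1)$ to $(a_0,0)$ and to $(a_1,1)$.
- $F=\{0,\#\}\times\{0,1\}$.

A labelling splits into independent maximal segments in direction $e_1$. Each segment carries a path or a plain word with a constant bit. A nontrivial move on a segment either flips the bit or passes between a path and one of its two words.

One move makes a segment plain. Three further moves perform an $R$-step on every factor between consecutive symbols $\#$, and set the end pieces to zero. Hence $T(n)\le3T_R(n)+4$.

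Conversely, along a sequence of moves starting from the plain word $\#v\#$, successive plain words differ by at most one $R$-step. So $\tau(\#v\#)\ge\tau_R(v)$.

Let $G$ be given by Proposition 6. By part (a), $r_G=O(\rho)$, and $r_G$ is bounded if $M$ halts.

Suppose $M$ does not halt, and take $v$ from Proposition 7(3). Write the periodic plain word $\cdots\#v\#v\#\cdots$ on every line in direction $e_1$. Every cube of side $m=2|v|+2$ contains a copy of $\#v\#$, so $r_G(C^jm)>j$. Since $j\le b(j)$, we have $C^jm=2^{O(b(j))}$. As $r_G$ is nondecreasing, this gives $r_G=\Omega(\rho)$. Lemma 1 completes the proof of Theorem B. ∎

## 6. Exact complexity: proof of Theorem C

A finite pattern is admissible exactly when it extends to a homomorphism on a surrounding box. This is decidable, so block gluing is a $\Sigma^0_2$ property in every dimension.

### Dimension two

Here slices are walks. Let $P_g(n)$ be the statement that any two walks with $n$ vertices are joined by a deformation of length $g$. By (2.1), $\gamma_G(n)\le g$ implies $P_g(n)$.

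Conversely, if $P_g(n)$ holds for all $n$, then $\gamma_G\le g$. To see this, take two admissible squares at vertical distance at least $g$, and extend them to $x,x'\in X_G$. In a box containing both, use $x$ up to the top row of the lower square and $x'$ from $g$ rows higher on. Join these two rows by a deformation, and extend by reflection.

As in [CM], a fixed $g$ can be tested by automata. The pairs of walks joined by a deformation of length $g$ are accepted by a nondeterministic automaton with at most $|G|^{g+1}+1$ states, which guesses the deformation column by column. So the pairs of walks not so joined are accepted by a deterministic automaton with $2^{O(|G|^{g+1})}$ states.

Emptiness of this automaton is decidable, so block gluing is $\Sigma^0_1$. It is $\Sigma^0_1$-hard by Theorem B.

If $\gamma_G$ is unbounded, the automaton accepts some pair for every $g$. It then accepts a pair of length at most $2^{O(|G|^{g+1})}$. Since walks extend, $P_g(n)$ fails for all larger $n$. Hence $\gamma_G(n)=\Omega(\log\log n)$.

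### Dimension at least three

It is $\Sigma^0_2$-complete whether a deterministic Turing machine halts on only finitely many inputs [So].

Consider Wang tiles with a distinguished edge colour, *white*. A *picture* is a tiled rectangle whose white edges are exactly its boundary edges. The usual encoding of computations gives a tile set whose pictures are the space-time diagrams of the halting computations, cropped to the cells that hold the input or are visited. The widths of the pictures are bounded exactly when the machine halts on finitely many inputs.

Call two neighbouring tiles *linked* if they match along a non-white edge. We may assume that horizontally linked tiles agree on whether their top edges are white, and likewise their bottom edges. We assume the analogous property for vertically linked tiles. Both are arranged by recording this information in the non-white colours.

Define a move system in dimension $k\ge2$, with $H_i=\Lambda^2$ for $i\ge3$. A label is a tile with a state in $\{0,1,2,\leftarrow,\rightarrow,\uparrow,\downarrow\}$. A pointer may not point at a white edge of its tile. Neighbouring tiles in a plane must match, and linked neighbours obey three rules.

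- A vertical pointer may point only at the same pointer.
- A horizontal pointer may point only at the same pointer or at a vertical pointer.
- Two horizontally adjacent numbers must read $00$, $01$, $12$ or $22$.

The relation $V$ keeps the tile and allows every change of state except between $0$ and $2$. The set $F$ consists of the labels whose state is $0$ or a pointer.

A picture can contain no pointer, since following the pointers would lead to a white edge. So each of its rows is a factor of $\cdots000\,1\,222\cdots$.

*Unbounded widths.* Take a picture of width $j$ with all states $2$. If a cell has state $2$, then after any move its right neighbour in the picture has state $2$. Hence at least $j$ moves are needed to reach $F$. Repeat the picture periodically in every plane. Proposition 6(b) shows that $r_G$ is unbounded.

*Bounded widths.* The planes are independent, so consider a labelling of a finite set $D\subseteq\mathbb Z^2$. A *row* or *column* now means a maximal horizontal or vertical chain of linked cells. It is *open* if the outer edge at one of its ends is not white; the next site then lies outside $D$. A cell is *exposed* if its row is open or meets an open column.

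If a cell is not exposed, the columns through its row form a picture, by our assumption on linked tiles. Conversely, no cell of a picture is exposed, and a picture is linked to nothing outside it.

In one move, give every exposed cell a pointer as follows. Each open column points towards an open end. In an exposed row, each maximal interval of the remaining cells points towards an adjacent open column of that row, or towards an open end of the row. These pointers satisfy the rules.

In a picture of width $j$, shifting the states of every row to the right reaches $0$ everywhere within $j+1$ moves. Thus $T$ is bounded, and so is $r_G$ by Proposition 6(a).

By Lemma 1, block gluing is $\Sigma^0_2$-hard. ∎

## 7. Linear against polylogarithmic: proof of Theorem D

We first show that a deformation of a slowed-down walk can be transferred to the original walk at a logarithmic cost. The parallel halving is in the spirit of the upper bound in [GHO].

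**Lemma 8.** Let $\Gamma$ be a graph with a loop at every vertex, not necessarily connected. Let $L,T\ge1$, and let $w(0),\dots,w(n)$ be a walk in $\Gamma$. Suppose that the walk $i\mapsto w(\lfloor i/L\rfloor)$, $0\le i\le Ln$, has a deformation of length $T$ to a constant $*$. Then $w$ has a deformation to $*$ of length $O(LT\log(n+2))$, with an absolute implied constant.

*Proof.* Write the given deformation as $h(i,t)$, and put $h(i,t)=*$ for $t>T$. For $0\le a\le b\le n$, define a bi-infinite walk
$$A_{a,b}(u)=\begin{cases}h(La,\,a-u)&u\le a,\\ w(u)&a\le u\le b,\\ h(Lb,\,u-b)&u\ge b.\end{cases}$$
It equals $*$ outside the open interval $(a-T,b+T)$, which we call its *window*. We deform it to $*$ without changing anything outside the window.

*Shortening.* Let $a<b$. In the formula for $u\ge b$, replace $Lb$ successively by $Lb-1,\dots,L(b-1)$. Then shift this part one place to the left. This deforms $A_{a,b}$ to $A_{a,b-1}$ in $L+1$ steps.

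*Short intervals.* If $b-a\le2T$, shorten to $A_{a,a}$. Then use the walks $u\mapsto h(La,|u-a|+s)$ for $0\le s\le T$.

*Splitting.* If $b-a>2T$, shorten to $A_{a,b'}$ with $b'=b-2T$, and put $c=\lfloor(a+b')/2\rfloor$. For $s=0,\dots,2T$, use the walks
$$u\mapsto\begin{cases}A_{a,b'}(u)&u\le c,\\ h\big(Lc,\ \min(u-c,\ c+s-u)\big)&c\le u\le c+s,\\ A_{a,b'}(u-s)&u\ge c+s.\end{cases}$$
They form a deformation. The last one consists of $A_{a,c}$ and a translate of $A_{c,b'}$, with disjoint windows $(a-T,c+T)$ and $(c+T,b+T)$. Continue in both windows in parallel.

Each round takes at most $2T(L+2)$ steps and at least halves $b-a$. Start from $A_{0,n}$, and restrict the resulting deformation to $[0,n]$. ∎

We use the following theorem of Novikov (see [VKF] and the appendix of [N]).

> There is a computable sequence of triangulated homology $5$-spheres for which simple connectivity is undecidable.

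Remove an open top-dimensional simplex from each, and take the wedge of two copies of the result. This gives an acyclic complex $K$. If the sphere is simply connected, $K$ is contractible by the theorems of Hurewicz and Whitehead. Otherwise $\pi_1(K)$ is a free product of two nontrivial groups, so it is infinite.

**The graph.** Let $K$ have vertex set $[N]$, and put $S=4d$. The set
$$P=\{z\in[0,S]^N:\ \max_iz_i=S,\ \operatorname{supp}z\in K\}$$
is a union of faces of the cube $[0,S]^N$. It is homeomorphic to $K$ by radial projection. Let $G$ have vertex set $P\cap\mathbb Z^N$, with $z\sim z'$ when $\|z-z'\|_\infty\le1$. It is connected and every vertex has a loop. Let $*$ be any vertex.

Let $\phi$ apply the map $s\mapsto\max(0,\min(S,2(s-d)))$ to each coordinate. If a point of the cube is within $\ell^\infty$-distance $d$ of a face, then $\phi$ maps it into that face.

Let $y$ be a homomorphism to $G$ from a box of dimension at most $d$. Let $\bar y$ be its multilinear interpolation to the real box, and put $\hat y=\phi\circ\bar y$. The map $\bar y$ is $1$-Lipschitz from $\ell^1$ to $\ell^\infty$. Therefore:

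**(7.1)** The map $\hat y$ is $2$-Lipschitz, and $\hat y(\xi)$ lies in every face of the cube that contains $y(\lfloor\xi\rfloor)$. In particular, $\hat y$ takes values in $P$.

**The contractible case.** Choose a piecewise linear contraction $c:P\times[0,1]\to P$ to $*$. It is $\kappa$-Lipschitz in each variable, for some $\kappa$. Fix an integer $L\ge\max(2\kappa,S)$.

Let $k=d-1$ and $y\in\mathrm{Hom}(\{0,\dots,n\}^k,G)$. On $\{0,\dots,Ln\}^k$, consider first the maps
$$u\mapsto(1-t/L)\,y(\lfloor u/L\rfloor)+(t/L)\,\hat y(u/L),\qquad t=0,\dots,L,$$
and then the maps
$$u\mapsto c\big(\hat y(u/L),\,t/L\big),\qquad t=1,\dots,L.$$
They take values in $P$, by (7.1) and the convexity of faces. Their values change by at most $1$ in $\ell^\infty$ when $u$ moves to a neighbour, and when we pass to the next map. Rounding every coordinate down preserves both properties. So $u\mapsto y(\lfloor u/L\rfloor)$ has a deformation of length $2L$ to $*$.

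Let $y^{(j)}$ be $y$ slowed down by the factor $L$ in its first $j$ coordinates. View $y^{(j-1)}$ as a walk along coordinate $j$ in a graph $\Gamma$. The vertices of $\Gamma$ are the homomorphisms on the box of the other coordinates, and adjacency is pointwise. Every vertex of $\Gamma$ has a loop, and the slowed-down walk is $y^{(j)}$.

Apply Lemma 8 for $j=k,k-1,\dots,1$. This deforms $y=y^{(0)}$ to $*$ in $O((\log n)^k)$ steps. By Lemma 1, $\gamma_G=O((\log n)^{d-1})$.

**The case of infinite fundamental group.** Give $P$ the length metric induced by $\ell^\infty$. Its universal cover is unbounded and quasi-isometric to its $1$-skeleton. So there is an $\varepsilon>0$ such that, for all large $j$, some path of $j$ edges in $P$ lifts to a path whose endpoints are at distance at least $\varepsilon j$.

The integer points of this path form a walk $w$ in $G$ with $Sj$ steps, and $\hat w$ is a reparametrisation of the path.

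Suppose the slice $u\mapsto w(u_1)$ has a deformation of length $r$ to $*$. Restricting to one line gives a homomorphism $x$ on $\{0,\dots,Sj\}\times\{0,\dots,r\}$. By (7.1), $\hat x$ shows that $\hat w$ is homotopic, with fixed endpoints, to a path of length at most $4r$. Thus $r\ge\varepsilon j/4$, and $r_G=\Omega(n)$. Together with the general upper bound, this gives $\gamma_G=\Theta(n)$.

Theorem D now follows from Novikov's theorem. ∎

## 8. Questions left open

Strong irreducibility is $\Sigma^0_1$-hard by Section 3 and lies in $\Sigma^0_2$, but we do not determine its exact complexity. We do not know whether the exponent $d-1$ in Theorem D can be lowered. In particular, we do not know whether the classes $O(1)$ and $\Theta(n)$ are computably inseparable.

## References

[B] R. Berger, *The undecidability of the domino problem*, Mem. Amer. Math. Soc. 66 (1966).

[BMP] R. Briceño, K. McGoff, R. Pavlov, *Factoring onto $\mathbb Z^d$ subshifts with the finite extension property*, Proc. Amer. Math. Soc. 146 (2018).

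[BW] G. Brightwell, P. Winkler, *Gibbs measures and dismantlable graphs*, J. Combin. Theory Ser. B 78 (2000).

[CGHO] N. Chandgotia, S. Gangloff, B. Hellouin de Menibus, P. Oprocha, *Undecidability of the block gluing classes of homshifts*, arXiv:2507.21342.

[CGHO2] N. Chandgotia, S. Gangloff, B. Hellouin de Menibus, P. Oprocha, *On the cohomology of homshifts*, arXiv:2510.11969.

[CM] N. Chandgotia, B. Marcus, *Mixing properties for hom-shifts and the distance between walks on associated graphs*, Pacific J. Math. 294 (2018).

[GHO] S. Gangloff, B. Hellouin de Menibus, P. Oprocha, *Short-range and long-range order: a transition in block-gluing behavior in Hom shifts*, arXiv:2211.04075.

[GJKS] S. Gao, S. Jackson, E. Krohne, B. Seward, *Continuous combinatorics of abelian group actions*, Mem. Amer. Math. Soc. (2025).

[LP] H. Lewis, C. Papadimitriou, *Symmetric space-bounded computation*, Theoret. Comput. Sci. 19 (1982).

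[N] A. Nabutovsky, *Einstein structures: existence versus uniqueness*, Geom. Funct. Anal. 5 (1995).

[So] R. Soare, *Recursively Enumerable Sets and Degrees*, Springer, 1987.

[ST] V. Salo, I. Törmä, *Two block gluing constructions*, arXiv:2605.31237.

[VKF] I. Volodin, V. Kuznetsov, A. Fomenko, *The problem of discriminating algorithmically the standard three-dimensional sphere*, Russian Math. Surveys 29 (1974).
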